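\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Lp}{\mathcal L}
\newcommand{\hL}{\hat{\mathcal L}}
\newcommand{\B}{\mathcal B}
\newcommand{\hB}{\hat{\mathcal B}}
\newcommand{\Z}{\mathcal Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Pres}{\mathcal P}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\ol}{\bar\lambda}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}

\title{Escape rates and physical measures for interval maps with holes of arbitrary size and position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study piecewise $C^2$ interval maps with critical points, singularities and discontinuities, and with a hole that is any finite union of intervals. Let $\ol$ and $\kappa$ be the upper exponential rates of the measure of the set surviving $n$ steps and of the length of its longest component. We prove that $\log\ol=\max\{\Pres,\log\kappa\}$, where $\Pres$ is the pressure on the survivor set, and that $\kappa$ is the infimum of the possible essential spectral radii of the transfer operator. If $\kappa<\ol$, then the escape rate exists, the escape rate formula holds, and there is an absolutely continuous conditionally invariant measure. For mixing open systems, $\kappa<\ol$ is necessary and sufficient for exponential convergence to this measure.

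For smooth topologically exact maps, the results cover every hole whose escape rate is below the least Lyapunov exponent, and this bound is optimal. For Collet-Eckmann maps with singularities, they remove all conditions on the placement of the hole from a theorem of Bruin, Demers and Melbourne.
\end{abstract}

\section{Introduction}

An open dynamical system consists of a map and a set, the hole, at which orbits are stopped. One asks whether the measure of the set surviving $n$ steps decays at a definite rate $\lambda^n$, and whether distributions conditioned on survival converge. A limit with a density is an absolutely continuous conditionally invariant measure (\emph{a.c.c.i.m.}). One also asks whether the \emph{escape rate formula}
\begin{equation}\label{eq:formula}
\log\lambda=\sup_\eta\Big\{h_\eta(T)-\int\log|T'|\,d\eta\Big\}
\end{equation}
holds, where $\eta$ ranges over invariant measures on the set of points that survive forever.

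For piecewise expanding maps, these questions are treated with bounded variation techniques in \cite{BK,BC,LM}. Bruin, Demers and Melbourne \cite{BDM} answered them for Collet-Eckmann maps with singularities. They assume that the hole is small, that critical orbits approach both the critical set and the boundary of the hole slowly, and that the components of the hole are in general position. Related results, also with conditions on the position of the hole, appear in \cite{DT17,PU}. The closest work to ours is that of Demers and Todd \cite{DT21}. They removed the conditions on position and recurrence for $C^3$ maps with negative Schwarzian derivative, for sufficiently small holes around a given centre. For Lebesgue measure, their theorem requires the Collet-Eckmann condition.

In this paper we allow holes of any size, and we assume no growth or slow recurrence along critical orbits and no condition on the Schwarzian derivative. The answers depend on a comparison of two numbers: the upper survival rate $\ol$, and the rate $\kappa\le\ol$ at which the longest surviving interval of monotonicity shrinks. We prove the following.
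\begin{enumerate}
\item For every hole, $\log\ol$ is the larger of $\log\kappa$ and the right side of \eqref{eq:formula} (Theorem~\ref{thm:formula}).
\item If $\kappa<\ol$, then the escape rate and an \emph{a.c.c.i.m.}\ exist, and conditional distributions converge along arithmetic progressions (Theorem~\ref{thm:spectrum}). For mixing open systems, exponential convergence holds if and only if $\kappa<\ol$ (Theorem~\ref{thm:mixing}).
\item A mixing map without a hole has exponential convergence for all small holes, uniformly in their position, if and only if $\kappa<1$ (Theorem~\ref{thm:small}).
\end{enumerate}
One might hope that the Collet-Eckmann condition gives \eqref{eq:formula} for every hole. This is false: in Section~\ref{examples} we give an example where the formula fails, and another where the escape rate does not exist.

The proofs use two tools. The first is an elementary distortion bound with subexponential constants, which replaces the Koebe principle. The second is a Banach space of functions on the interval on which $\Lp$, the transfer operator, has essential spectral radius close to $\kappa$. Indicators of intervals are bounded multipliers on this space, so one space serves for all small holes.

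Several ideas are taken from earlier work. Our space is a quotient of a weighted bounded variation space over a Markov extension, in the spirit of Keller and Nowicki \cite{KN}. Defining a norm by decomposition into atoms was used for transfer operators of expanding maps by Arbieto and Smania \cite{AS}. The counting of short intervals goes back to Hofbauer \cite{Ho} and Keller \cite{Ke}. We construct equilibrium states by Misiurewicz's method \cite[Chapters 8 and 9]{Wa}.

\begin{remark}
Our reference measure is always Lebesgue measure. We do not treat the other potentials of \cite{DT21}, the first-order asymptotics of the escape rate studied in \cite{DT21,DT23}, or the $C^{1+\alpha}$ expanding maps of \cite{BDM}.
\end{remark}

Section~\ref{results} contains the statements. Section~\ref{convergence} develops the spectral theory, Section~\ref{applications} treats small holes and specific classes of maps, and Section~\ref{equilibrium} proves the equilibrium principle.

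\section{Setting and Statement of Results}\label{results}

\subsection{Interval Maps with Holes}

Let $I=[0,1]$ and let $m$ be Lebesgue measure. Let $X\subset(0,1)$ be a finite union of disjoint open intervals, and let $T:X\to(0,1)$ be $C^2$ with $T'\ne0$. The hole is $I\setminus X$. Thus turning points and discontinuities are counted as part of the hole, and we call the system \emph{closed} if $I\setminus X$ is finite.

Write $X^n$ for the domain of $T^n$, with $X^0=(0,1)$, and put $X^\infty=\bigcap_nX^n$. The components of $X^n$ are the \emph{$n$-cylinders}. They form a finite collection $\Z_n$, and $Z_n(x)$ is the one containing $x$. An \emph{end} is an endpoint of a component of $X$, together with the side on which that component lies. Ends are iterated by taking one-sided limits. We assume throughout:

\begin{enumerate}
\item[\bf(N1)] \emph{Power laws.} Each end $z$ has an order $\ell_z>0$ such that, near $z$,
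\[
C^{-1}|x-z|^{\ell_z-1}\le|T'(x)|\le C|x-z|^{\ell_z-1},\qquad|T''(x)|\le C|x-z|^{\ell_z-2}.
\]
We call $z$ \emph{singular} if $\ell_z<1$, \emph{regular} if $\ell_z=1$ and $T''$ is bounded near $z$, and \emph{critical} otherwise.
\item[\bf(N2)] \emph{No critical end is periodic.}
\item[\bf(N3)] \emph{Cylinders shrink:} $\max_{Z\in\Z_n}|Z|\to0$ as $n\to\infty$.
\end{enumerate}
Nothing is assumed about the orbits of singular or regular ends. The two rates are
\[
\ol=\limsup_{n\to\infty}m(X^n)^{1/n},\qquad
\kappa=\limsup_{n\to\infty}\max_{Z\in\Z_n}|Z|^{1/n}.
\]
We have $\kappa\le\ol\le1$, and $\ol=1$ for closed systems. We call $T$ \emph{mixing} if, whenever two open intervals $J,J'$ meet $X^\infty$, the set $T^n(J\cap X^\infty)$ meets $J'$ for all large $n$.

If $H$ is a finite union of intervals, $T_H$ denotes the restriction of $T$ to $X_H=X\setminus\overline H$. It again satisfies (N1)--(N3), and $\kappa_H\le\kappa$. The subscript $H$ marks objects belonging to $T_H$.

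\subsection{Transfer Operator and Pressure}

The transfer operator $\Lp f(y)=\sum_{Tx=y}f(x)/|T'(x)|$ acts on $L^1(m)$, whose norm we write $|\cdot|_1$, and $\int\Lp^nf\,dm=\int_{X^n}f\,dm$. If a probability density satisfies $\Lp\vf=\lambda\vf$ with $\lambda>0$, then $\vf\,dm$ is an \emph{a.c.c.i.m.} The convention of \cite{BDM} is recovered by restricting to $X$ and normalizing.

Functions on $I$ are extended by zero, and $\var f$ is the essential variation on $\mathbb R$. It is the norm of $BV$. A Banach space $\B$ is \emph{admissible} if $BV\subset\B\subset L^1(m)$ with continuous inclusions and $\Lp$ is bounded on $\B$.

Set $r_n(x)=\dist(T^nx,\partial T^nZ_n(x))$. Let $\M$ be the set of ergodic invariant probability measures $\eta$ on $X^\infty$ such that $\log|T'|\in L^1(\eta)$ and $\limsup_nr_n>0$ almost everywhere. The last condition is automatic if $\eta$ has positive entropy (Lemma~\ref{lem:lift}). Put
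\[
\chi_\eta=\int\log|T'|\,d\eta,\qquad\Pres=\sup_{\eta\in\M}\{h_\eta(T)-\chi_\eta\},
\]
with $\sup\emptyset=-\infty$.

\subsection{Holes of Arbitrary Size}

\begin{theorem}\label{thm:formula}
We have $\log\ol=\max\{\Pres,\log\kappa\}$. If $\kappa<\ol$, the supremum defining $\Pres$ is attained by a measure of positive entropy.
\end{theorem}

\begin{theorem}\label{thm:spectrum}
\begin{enumerate}
\item[(a)] The infimum over admissible spaces of the essential spectral radius of $\Lp$ equals $\kappa$.
\item[(b)] Suppose $\kappa<\ol$ and write $\lambda=\ol$. There are integers $d\ge0$, $p\ge1$ and a positive operator $\Pi:BV\to L^1$ of finite rank such that $\Pi1\ne0$, $\Lp^p\Pi=\lambda^p\Pi$, and
\[
|\Lp^nf-n^d\Lp^n\Pi f|_1\le Cn^{d-1}\lambda^n\var f\qquad(n\ge1).
\]
In particular, $m(X^n)\asymp n^d\lambda^n$, the densities $\Lp^n1/|\Lp^n1|_1$ converge in $L^1$ along each residue class modulo $p$, and there is an a.c.c.i.m.\ with eigenvalue $\lambda$.
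\end{enumerate}
\end{theorem}

The next property is the convergence statement of \cite{BDM}, formulated for densities of bounded variation.
\begin{enumerate}
\item[\bf(E)] There are $\lambda>0$, $\sigma<1$, $C>0$, a probability density $\vf$ and a linear functional $c$ with $c(1)>0$ such that
\[
|\lambda^{-n}\Lp^nf-c(f)\vf|_1\le C\sigma^n\var f\qquad(f\in BV,\ n\ge0).
\]
\end{enumerate}
It implies $\lambda=\ol$ and $\Lp\vf=\lambda\vf$.

\begin{theorem}\label{thm:mixing}
Property (E) implies $\kappa<\ol$. If $T$ is mixing, the two are equivalent. Moreover, (E) has the following consequences.
\begin{enumerate}
\item[(i)] If $f\ge0$ is H\"older continuous and positive on $X^\infty$, then $\int_{X^n}f\,dm\asymp\lambda^n$, and $\Lp^nf/|\Lp^nf|_1\to\vf$ exponentially fast in $L^1$.
\item[(ii)] Exactly one $\nu\in\M$ satisfies $h_\nu(T)-\chi_\nu=\log\lambda$. It is given by
\[
\nu(\psi)=\lim_{n\to\infty}\lambda^{-n}\int_{X^n}\psi\vf\,dm\qquad(\psi\in BV),
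\]
and it has exponential decay of correlations for $BV$ and for H\"older observables.
\end{enumerate}
\end{theorem}

\subsection{Small Holes}

\begin{theorem}\label{thm:small}
Suppose $T$ satisfies (E), as it does if it is closed and mixing with $\kappa<1$. For each $L$ there is $\ve_L>0$ such that $T_H$ satisfies (E) whenever $H$ is a union of at most $L$ intervals and $m(H)<\ve_L$. The constants $C$ and $\sigma$ do not depend on $H$. As $m(H)\to0$, we have $\lambda_H\to\lambda$ and $|\vf_H-\vf|_1\to0$.

Conversely, if $T$ is closed and (E) holds with fixed $C$ and $\sigma$ for a sequence of holes with $m(H)\to0$, then $\kappa<1$.
\end{theorem}

The open systems $T_H$ need not be mixing here.

\subsection{Applications to Two Classes of Maps}

Let $T:I\to I$ be a smooth, non-injective, topologically exact map with finitely many critical points, all non-flat. Let $\chi_{\inf}$ be the infimum of $\chi_\eta$ over all invariant probability measures. The Collet-Eckmann condition implies $\chi_{\inf}>0$. When all periodic points are hyperbolic repelling, $\chi_{\inf}>0$ is equivalent to the weaker topological Collet-Eckmann condition \cite{RL}. Let $\Pres_H^*$ be the supremum of $h_\eta(T)-\chi_\eta$ over \emph{all} invariant probability measures with $\eta(H)=0$.

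\begin{cor}\label{cor:smooth}
For such a map and every finite union of intervals $H$,
\[
\max\{\log\ol_H,-\chi_{\inf}\}=\max\{\Pres_H^*,-\chi_{\inf}\}.
\]
If $-\log\ol_H<\chi_{\inf}$, then $\log\ol_H=\Pres_H^*$ and Theorem~\ref{thm:spectrum}(b) applies to $T_H$. If in addition $T_H$ is mixing, it satisfies (E). The closed map satisfies (E), and hence Theorem~\ref{thm:small}, if and only if $\chi_{\inf}>0$.
\end{cor}

The formula $\log\ol_H=\Pres_H^*$ can fail when $-\log\ol_H=\chi_{\inf}$; see Section~\ref{examples}.

Next let $T$ be a Collet-Eckmann map with singularities as in \cite[Section 2.4.2]{BDM}. It has power-law critical and singular points, satisfies conditions (C1)--(C3) there, and maps every interval onto $I$ under some iterate. At a point of order one, we understand $T$ to be $C^2$ up to that point from the relevant side.

\begin{cor}\label{cor:CE}
Such a map is mixing and has $\kappa<1$. Hence (E) and conclusions (i) and (ii) of Theorem~\ref{thm:mixing} hold for every union $H$ of at most $L$ intervals with $m(H)<\ve_L$. They also hold for every $H$ such that $\ol_H>\kappa$ and $T_H$ is mixing.
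\end{cor}

Thus conditions (B1) and (B2) of \cite{BDM} are unnecessary, and the permitted size of the hole depends only on $T$ and $L$. The weak convergence in the small hole limit of \cite{BDM} also improves to convergence in $L^1$.

\section{Spectral Properties of $\Lp$}\label{convergence}

We use the following elementary facts, where $J$ is an interval:
\begin{gather*}
|f|_\infty\le\tfrac12\var f,\quad\var|f|\le\var f,\quad\var(fg)\le\var f\,\var g,\\
\var(f1_J)\le\var f,\quad\var(f1_J)\le2\var_Jf+\frac2{|J|}\int_J|f|\,dm.
\end{gather*}

\subsection{Distortion}

\begin{lemma}\label{lem:dist}
For each $\ve\in(0,1)$ there is $C>0$ with the following property. Let $W$ be an open interval contained in an $n$-cylinder, and let $g$ be the absolute value of the derivative of $(T^n|_W)^{-1}$. Then
\begin{align}
g(y)+|g'(y)|&\le Ce^{\ve n}|W|^{1-\ve}\dist(y,\partial T^nW)^{-2}\qquad(y\in T^nW),\label{eq:dist}\\
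\log\frac2{|T^nW|}&\le Ce^{\ve n}\log\frac2{|W|}.\label{eq:size}
\end{align}
\end{lemma}

\begin{proof}
For $x\in X$, let $z(x)$ be the nearest end of the component containing $x$, and let $D(x)$ be the distance to it. By (N1), there is $K>1$ such that $|T''/T'|\le K/D$ and such that
\[
\frac{|T'(x)|}{D(x)^{\ell_{z(x)}-1}}\quad\text{and}\quad\frac{|T(x\pm\delta)-T(x)|}{\delta|T'(x)|},\qquad0<\delta\le D(x),
\]
lie in $[K^{-1},K]$. Fix $x\in W$ and put
\[
x_j=T^jx,\quad\delta_j=\dist(x_j,\partial T^jW),\quad w_j=\log\frac1{\delta_j}\ge\log2,\quad q_j=\frac{\delta_{j+1}}{|T'(x_j)|\delta_j}.
\]
For $j<n$ we have $\delta_j\le D(x_j)$, and $\delta_{j+1}$ lies between the two numbers $|T(x_j\pm\delta_j)-T(x_j)|$. Hence $q_j\in[K^{-1},K]$. After enlarging $K$, we also have $w_{j+1}\le Kw_j$. Fix $\theta<1$ larger than the order of every singular end. Neither $K$ nor $\theta$ depends on $\ve$.

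Choose $\gamma>0$ so that $q_j\le e^\ve$ whenever $\delta_j\le\gamma D(x_j)$. By (N2), for any $k$, a sufficiently small one-sided neighbourhood of a critical end does not return to itself within $k$ steps. So there is $\tau>0$ such that orbits of length $n$ visit the one-sided $\tau$-neighbourhoods of critical ends at most $\ve n+C$ times. Finally, take $\delta_*\le\gamma\tau$ small. We divide the times $j<n$ into three types.

\emph{Type 1: $\delta_j>\delta_*$, or $z(x_j)$ is critical and $D(x_j)<\tau$.} The interval $T^jW$ lies in an $(n-j)$-cylinder. By (N3) and the choice of $\tau$, there are at most $\ve n+C$ such times.

\emph{Type 2: $j$ is not of type 1, $z(x_j)$ is singular, and $\delta_j>\gamma D(x_j)$.} With $\ell=\ell_{z(x_j)}$, we have $\delta_{j+1}\ge K^{-2}\delta_j(\delta_j/\gamma)^{\ell-1}$. Thus $w_{j+1}\le\ell w_j+C_\gamma\le\theta w_j$ if $\delta_*$ is small.

\emph{Type 3: all other times.} Here $\delta_j\le\delta_*$, and either $\delta_j\le\gamma D(x_j)$ or $z(x_j)$ is regular. In both cases $q_j\le e^\ve$ if $\delta_*$ is small. Also $|T'(x_j)|$ is bounded below in terms of $\tau$, so $w_{j+1}\le w_j+C_\tau\le e^\ve w_j$.

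If $s$ is the number of times of type 2, then
\begin{equation}\label{eq:w}
\log2\le w_n\le C(Ke)^{\ve n}\theta^sw_0.
\end{equation}
Taking $x$ to be the midpoint of $W$ and renaming $\ve$ gives \eqref{eq:size}.

For general $x$, \eqref{eq:w} gives $K^s\le(C(Ke)^{\ve n}w_0)^A$, where $A=\log K/|\log\theta|$ is independent of $\ve$. Hence
\[
Q:=\prod_{j<n}\max\{q_j,1\}\le C(Ke)^{\ve n}K^s\le C(Ke)^{(1+A)\ve n}\delta_0^{-\ve}.
\]
By the definition of $q_j$, we have $\delta_n\le Q|DT^{n-j}(x_j)|\delta_j$ for each $j<n$. Therefore $g(x_n)\le Q\delta_0/\delta_n$ and
\[
\frac{|g'(x_n)|}{g(x_n)}\le\sum_{j<n}\frac{|T''(x_j)/T'(x_j)|}{|DT^{n-j}(x_j)|}\le\sum_{j<n}\frac K{\delta_j|DT^{n-j}(x_j)|}\le\frac{KnQ}{\delta_n}.
\]
Since $\delta_0\le|W|$, renaming $\ve$ gives \eqref{eq:dist}.
\end{proof}

\begin{lemma}\label{lem:four}
Suppose $\delta$ is smaller than the length of every $N$-cylinder. For $Z\in\Z_n$, the set $\{x\in Z:r_n(x)\le\delta\}\cap X^{n+N}$ is a union of at most four intervals, each contained in an $(n+N)$-cylinder.
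\end{lemma}

\begin{proof}
The image under $T^n$ of $\{x\in Z:r_n(x)\le\delta\}$ is a union of at most two intervals of length at most $\delta$. Each of them meets at most two $N$-cylinders.
\end{proof}

\subsection{The Banach Space}\label{space}

Suppose $\kappa<1$, and fix $\kappa<\rho_1<\rho<\beta<1$. Every $n$-cylinder has length at most $C\rho_1^n$. For $W=Z\in\Z_n$, the right side of \eqref{eq:dist} may be replaced by $C\rho_1^n\dist(y,\partial T^nZ)^{-2}$.

An \emph{atom of order $n$} is a function $u_{n,Z}\in BV$ vanishing outside a cylinder $Z\in\Z_n$. Its \emph{cost} is $\rho^n\var u_{n,Z}$. Let $\hB$ be the Banach space of families $u=(u_{n,Z})$ of finite total cost, and set
\[
\|u\|=\sum_{n,Z}\rho^n\var u_{n,Z},\qquad|u|_1=\sum_{n,Z}|u_{n,Z}|_1,\qquad\pi u=\sum_{n,Z}\Lp^nu_{n,Z}.
\]
Since $|u_{n,Z}|_1\le C\rho_1^n\var u_{n,Z}$, Helly's theorem shows that the closed unit ball of $\hB$ is compact for $|\cdot|_1$. We have $|\pi u|_1\le|u|_1$, with equality on the cone $\hB_+$ of nonnegative families. Define
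\[
\B=\pi\hB,\qquad\|f\|=\inf\{\|u\|:\pi u=f\},\qquad\B_+=\pi\hB_+.
\]
This is a Banach space containing $BV$, and its unit ball is relatively compact in $L^1$.

Splitting an atom of order $n$ along $\Z_{n+1}$ shows that $\|\Lp f\|\le\rho\,\#\Z_1\|f\|$ and $\Lp\B_+\subset\B_+$. So $\B$ is admissible. Since $\psi\Lp^nu_{n,Z}=\Lp^n(u_{n,Z}\cdot\psi\circ T^n)$ and $T^n$ is monotone on $Z$,
\begin{equation}\label{eq:mult}
\|\psi f\|\le\var\psi\,\|f\|\qquad(\psi\in BV,\ f\in\B).
\end{equation}

\begin{lemma}\label{lem:mass}
For $f\in\B$, every $k$-cylinder $Z'$, every interval $J\subset I$ and every $q>0$,
\[
\int_{Z'}|f|\,dm\le C\rho^k\|f\|,\qquad\int_J|f|\,dm\le C_q\Big(\log\frac2{|J|}\Big)^{-q}\|f\|.
\]
\end{lemma}

\begin{proof}
By the definition of the norm,
\[
\int_J|f|\,dm\le\|f\|\sup_{n\ge0}\sup_{Z\in\Z_n}\rho^{-n}|Z\cap T^{-n}J|.
\]
If $J=Z'$, the intersection is empty or an $(n+k)$-cylinder, which gives the first bound.

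For the second, put $s=\log(2/|J|)$; we may assume $s\ge1$. If $n\le(\log s)/(2\ve)$, then \eqref{eq:size} bounds the term in the supremum by $2s^{C_\ve}\exp(-\sqrt s/C)$. For larger $n$, the term is at most $C(\rho_1/\rho)^n$. This is at most $Cs^{-q}$ if $\ve$ is small.
\end{proof}

\subsection{Lasota-Yorke Inequalities}

We keep $\B$ fixed and allow an additional hole $H$, possibly empty.

\begin{proposition}\label{prop:lifted}
Fix $L\ge0$ and $N\ge1$, and put $\alpha=5(LN+1)\rho^N$. There is $C>0$ such that, for every union $H$ of at most $L$ intervals, there is a positive linear operator $\hL_H$ on $\hB$ satisfying
\[
\pi\hL_H=\Lp_H^N\pi,\qquad|\hL_Hu|_1\le|u|_1,\qquad\|\hL_Hu\|\le\alpha\|u\|+C|u|_1.
\]
\end{proposition}

\begin{proof}
To \emph{advance} an atom $v$ of order $n$ means to replace it by the atoms
\[
v\,1_{Z'\cap T^{-n}X_H^N},\qquad Z'\in\Z_{n+N},
\]
of order $n+N$. This applies $\Lp_H^N$ to the projection $\Lp^nv$. Each iterate $T^{n+j}$, $j<N$, is monotone on $Z'$, so $Z'\cap T^{-n}X_H^N$ consists of at most $LN+1$ intervals.

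Fix $\delta$ as in Lemma~\ref{lem:four}, and a large integer $n_0$. We define $\hL_H$ on a single atom $v=u_{n,Z}$ and extend it by linearity.

If $n<n_0$, we advance $v$. The resulting cost is at most
\begin{align*}
&(LN+1)\rho^{n+N}\sum_{Z'\subset Z}\Big(2\var_{Z'}v+\frac2{|Z'|}\int_{Z'}|v|\,dm\Big)\\
&\qquad\le2(LN+1)\rho^{n+N}\var v+C|v|_1,
\end{align*}
because only finitely many cylinders have order below $n_0+N$.

If $n\ge n_0$, let $Z_*$ be the interval $\{x\in Z:r_n(x)>\delta\}$. We advance $v1_{Z\setminus Z_*}$, at a cost of at most $4(LN+1)\rho^{n+N}\var v$ by Lemma~\ref{lem:four}. We regard the function $\Lp^n(v1_{Z_*})$ as an atom of order zero, and advance it too. By \eqref{eq:dist},
\[
\var\Lp^n(v1_{Z_*})\le C\delta^{-2}\rho_1^n\var v.
\]
So this part costs at most $(LN+1)\rho^N\#\Z_N\,C\delta^{-2}\rho_1^n\var v$. If $n_0$ is large, this is at most $(LN+1)\rho^{n+N}\var v$.

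Summing over atoms proves the last inequality. The other properties follow from the construction, and $\delta$, $n_0$, $C$ do not depend on $H$.
\end{proof}

The weak norm $|u|_1$ ignores cancellation between atoms. A compactness argument lets us replace it by $|\pi u|_1$.

\begin{proposition}\label{prop:LY}
For each $L$ there is $C>0$ such that, for every union $H$ of at most $L$ intervals,
\begin{equation}\label{eq:LY}
\|\Lp_H^nf\|\le C\beta^n\|f\|+C|f|_1\qquad(f\in\B,\ n\ge0).
\end{equation}
\end{proposition}

\begin{proof}
We claim that for each $\ve>0$ there is $C_\ve$ such that every $f\in\B$ equals $\pi u$ for some $u$ with
\[
\|u\|\le3\|f\|,\qquad|u|_1\le\ve\|f\|+C_\ve|f|_1.
\]
Otherwise there are $f_k$ of norm one such that every preimage $u$ with $\|u\|\le3$ has $|u|_1>\ve+k|f_k|_1$. Choose preimages $u_k$ with $\|u_k\|\le3/2$. Since $|u_k|_1$ is bounded, $|f_k|_1\to0$. Along a subsequence, $|u_k-u_\infty|_1\to0$ for some $u_\infty$ with $\|u_\infty\|\le3/2$, and $\pi u_\infty=0$. Then $u_k-u_\infty$ is a preimage of $f_k$ of norm at most $3$, whose weak norm tends to zero. This is a contradiction.

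The claim and Proposition~\ref{prop:lifted} give $\|\Lp_H^Nf\|\le4\alpha\|f\|+C|f|_1$. Choose $N$ with $4\alpha\le\beta^N$ and iterate. The remaining iterates, fewer than $N$, are uniformly bounded by \eqref{eq:mult}.
\end{proof}

We use Hennion's theorem \cite{He} in the following form. Suppose the unit ball of a Banach space is relatively compact for a weaker norm $|\cdot|$, and an operator $U$, bounded for both norms, satisfies $\|U^nf\|\le Ca^n\|f\|+C_n|f|$. Then its essential spectral radius is at most $a$. This gives the bounds $\beta$ for $\Lp_H$ on $\B$ and $\alpha$ for $\hL_H$ on $\hB$.

\begin{lemma}\label{lem:lower}
If $F:BV\to L^1$ is linear of rank at most $q$, and $Z\in\Z_n$, then
\[
\|\Lp^n-F\|_{BV\to L^1}\ge\frac{|Z|}{2(q+1)^2}.
\]
\end{lemma}

\begin{proof}
Divide $Z$ into $q+1$ equal intervals. There is a function $f$, constant on each of them and zero outside $Z$, with $|f|_\infty=1$ and $Ff=0$. Then $\var f\le2(q+1)$. Since $T^n$ is injective on $Z$, we have $|\Lp^nf|_1=|f|_1\ge|Z|/(q+1)$.
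\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}(a)]
If $a$ exceeds the essential spectral radius on an admissible space, then $\Lp^n$ is within $Ca^n$ of an operator whose rank is bounded independently of $n$. Lemma~\ref{lem:lower} gives $\kappa\le a$. Conversely, $\beta$ can be taken arbitrarily close to $\kappa$ when $\kappa<1$. When $\kappa=1$, use the space $L^1$.
\end{proof}

\subsection{Peripheral Spectrum}\label{peripheral}

In this subsection we assume $\kappa<\ol$, write $\lambda=\ol$, and choose $\beta<\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}(b)]
Take $L=0$ and $N$ with $\alpha<\lambda^N$, and write $\hL=\hL_\emptyset$.

\emph{1. The spectral radius.} Let $\mathbf1\in\hB$ consist of the single atom $1$ of order zero. Since $|\hL^k\mathbf1|_1=m(X^{kN})$, the spectral radius $R$ of $\hL$ is at least $\lambda^N$. So $\hL$ is quasi-compact. If $d+1$ is the size of its largest peripheral Jordan block, then, in operator norm,
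\begin{equation}\label{eq:expansion}
k^{-d}R^{-k}\hL^k=\sum_{\omega\in\Omega}\omega^kQ_\omega+O(1/k).
\end{equation}
Here $\Omega$ is a nonempty finite subset of the unit circle, and each $Q_\omega$ is a nonzero operator of finite rank with $\hL Q_\omega=\omega RQ_\omega$.

The operator $Q_\omega$ is the Ces\`aro limit of $\omega^{-k}k^{-d}R^{-k}\hL^k$. Hence $|Q_\omega u|\le Q_1u$ pointwise for $u\ge0$. It follows that $1\in\Omega$. Finite sums of atoms are dense, so $Q_1v\ne0$ for some single nonnegative atom $v$. For this atom,
\[
|\hL^kv|_1\le|v|_\infty m(X^{kN})=|v|_\infty|\hL^k\mathbf1|_1.
\]
Thus $Q_1\mathbf1\ne0$ and $R=\lambda^N$.

\emph{2. Each $\omega\in\Omega$ is a root of unity.} We use a standard lattice argument; see \cite{Sch} for the facts on vector lattices. Put $U=\hL/R$. Choose $u\ge0$ with $Q_\omega u\ne0$, and let $E$ be the set of real $w\in\hB$ such that $|w|\le C\,Q_1u$ for some $C$. This is a $U$-invariant vector lattice.

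For $w\in E$, the sequence $U^kw$ is bounded for $|\cdot|_1$, and therefore bounded in $\hB$ by Proposition~\ref{prop:lifted}. So the peripheral component of $w$ is a sum of eigenvectors. Choose $k_j\to\infty$ such that $\zeta^{k_j}\to1$ for all peripheral eigenvalues $\zeta$ of $U$. Then $S=\lim_jU^{k_j}$ is a positive projection of $E$ onto a finite-dimensional space $V$. This space contains the real and imaginary parts of $Q_\omega u$.

With supremum $S(\max\{w,w'\})$, the space $V$ is an Archimedean vector lattice. Its positive cone is therefore generated by a basis. On $V$, both $U$ and $U^{-1}=\lim_jU^{k_j-1}$ are positive, so $U$ permutes the rays through the basis vectors. Some power of $U|_V$ is thus diagonal with positive entries. Hence some power of $\omega$ equals $1$.

\emph{3. Projection to $\B$.} Choose $q$ with $\omega^q=1$ for all $\omega\in\Omega$, and let $p=qN$. By \eqref{eq:expansion}, $(kq)^{-d}U^{kq}$ converges to the positive operator $Q=\sum_\omega Q_\omega$. Passing to the quotient gives
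\begin{equation}\label{eq:Pi}
(kp)^{-d}\lambda^{-kp}\Lp^{kp}=\Pi+O(1/k)\quad\text{on }\B,\qquad\Pi\pi=N^{-d}\pi Q.
\end{equation}
So $\Pi$ has finite rank, commutes with $\Lp$, preserves both $\B_+$ and pointwise nonnegativity, and satisfies $\Lp^p\Pi=\lambda^p\Pi$. Since $Q_1\mathbf1=q^{-1}\sum_{j<q}U^jQ\mathbf1$ is nonzero, so is $Q\mathbf1$. As $Q\mathbf1\ge0$, we get $\Pi1\ne0$.

Applying $\Lp^j$, $0\le j<p$, to \eqref{eq:Pi} gives the stated estimate. The sequence $\lambda^{-n}\Lp^n\Pi1$ is periodic and never zero, which gives the asymptotics of $m(X^n)$ and of the conditional densities. Finally, normalizing $\sum_{j<p}\lambda^{-j}\Lp^j\Pi1$ gives a probability density $\vf\in\B_+$ with $\Lp\vf=\lambda\vf$.
\end{proof}

By \eqref{eq:Pi}, $\Lp$ has spectral radius $\lambda$ on $\B$, and its peripheral Jordan blocks have size at most $d+1$. Let $P$ be the spectral projection for the eigenvalues of modulus $\lambda$. Then $\Pi=\Pi P$, and $\Pi=P$ if $d=0$. Moreover,
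\begin{equation}\label{eq:P}
Pf\ne0\quad\Longleftrightarrow\quad\limsup_{n\to\infty}\lambda^{-n}|\Lp^nf|_1>0.
\end{equation}

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] If $f_j$ is bounded in $\B$ and $|f_j|_1\to0$, then $Pf_j\to0$.
\item[(b)] If $J$ is an open interval with $P1_J\ne0$, then $J$ meets $X^\infty$.
\item[(c)] If $f\in\B_+$ and $Pf\ne0$, there are an open interval $J$ and $b>0$ such that $P1_J\ne0$ and $f-b1_J\in\B_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Invert $\Lp^k$ on $P\B$ and use \eqref{eq:LY}. This gives $\|Pf\|\le Ck^d\lambda^{-k}(\beta^k\|f\|+|f|_1)$ for every $k\ge1$. Let $j\to\infty$ and then $k\to\infty$.

(b) By (a), the function $x\mapsto P1_{(0,x)}$ is continuous. It is locally constant outside $Y=\bigcap_n\overline{X^n}$, and $Y\setminus X^\infty$ is countable. A continuous function on an interval that is locally constant outside a countable set has countable range, and so is constant. If $J$ misses $X^\infty$, this gives $P1_J=0$.

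(c) Write $f=\pi u$ with $u\ge0$. Some atom $v=u_{n,Z}$ has $Pv\ne0$, where $v$ is viewed as an element of $BV$. Approximate $v$ from below in $L^1$ by nonnegative step functions with compact support in $Z$ and variation at most $\var v$. By (a), there is an open interval $W$ with $\overline W\subset Z$, on which $v$ is bounded away from zero, such that $P1_W\ne0$.

Put $J=T^nW$. Then $1_J=\Lp^n(|DT^n|1_W)$ and $|DT^n|1_W\in BV$, so $f-b1_J\in\B_+$ for small $b$. Also $\Lp^n1_W\le C1_J$, so $P1_J\ne0$ by \eqref{eq:P}.
\end{proof}

\subsection{Spectral Gap}

\begin{proposition}\label{prop:gap}
If (E) holds, then $\kappa<\lambda$. For any choice of $\beta<\lambda$ in Section~\ref{space}, $\lambda$ is a simple eigenvalue of $\Lp$ on $\B$, and the rest of the spectrum lies in a smaller disc. The functional $c$ extends to $\B$, with $Pf=c(f)\vf$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:lower} with $q=1$ gives $\kappa\le\sigma\lambda$. Since $m(X^n)\asymp\lambda^n$, we have $d=0$. Thus $Pf=\Pi f=c(f)\vf$ for $f\in BV$. Then $P\Lp^nf=\lambda^nc(f)\vf$, and the functions $\Lp^nf$, $f\in BV$, span a dense subspace of $\B$. So $P$ has rank one.
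\end{proof}

\begin{proposition}\label{prop:mixing}
If $T$ is mixing and $\kappa<\ol$, then (E) holds.
\end{proposition}

\begin{proof}
\emph{1. If an open interval $J$ meets $X^\infty$, then $\Pi1_J\ne0$.} We first show that the open set $O=\bigcup_nT^n(J\cap X^n)$ has finitely many components. If $G$ is a component, each of the finitely many components of $G\cap X$ is mapped into a component of $O$, which we call a successor of $G$. Only finitely many $G$ meet $\partial X$. Any other $G$ either has no successor, or lies in $X$ and has exactly one. By (N3), there is no infinite chain of successors all lying in $X$. So only finitely many components can be reached from the one containing $J$, and these are all the components.

By mixing, $\overline O\supset X^\infty$. Hence $X^\infty\setminus O$ is finite. Each point of $O$ has a neighbourhood $J'$ with $1_{J'}\le C\Lp^n1_J$ for some $C$ and $n$. If $\Pi1_J=0$, positivity therefore shows that the continuous function $x\mapsto\Pi1_{(0,x)}$ is locally constant on $O$. It is also locally constant outside $Y$. As in Lemma~\ref{lem:local}(b), it is constant, which contradicts $\Pi1\ne0$.

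\emph{2. $d=0$.} Since $P\vf=\vf\in\B_+$, Lemma~\ref{lem:local} gives $\vf\ge b1_J$ for an open interval $J$ meeting $X^\infty$. By Step 1, $\Pi\vf\ne0$. But \eqref{eq:Pi} gives $\Pi\vf=0$ if $d>0$.

\emph{3. $\Pi$ has rank one.} Now $Q$ is a positive projection, so $\mathcal C:=\Pi\B_+=\pi(\hB_+\cap Q\hB)$. The space $Q\hB$ is finite-dimensional and $\pi$ preserves $|\cdot|_1$ on $\hB_+$. So $\mathcal C$ is a closed pointed cone, and it is generated by its extreme rays. It spans $\Pi\B$ and lies in $\B_+$.

Let $f_1,f_2$ span extreme rays. By Lemma~\ref{lem:local}, $f_i-b1_{J_i}\in\B_+$ for some $b>0$ and open intervals $J_i$ meeting $X^\infty$. By mixing, there are a multiple $n$ of $p$ and a point $x\in J_1\cap X^\infty$ with $T^nx\in J_2$. Let $J\subset J_2$ be a small open interval around $T^nx$. Then $\Lp^n1_{J_1}-b'1_J\in\B_+$ for small $b'$. Since $\Lp^nf_1=\lambda^nf_1$, we obtain $f_i-b''1_J\in\B_+$ for $i=1,2$ and some $b''>0$.

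Applying $\Pi$ gives $f_i-b''\Pi1_J\in\mathcal C$. By Step 1 and extremality, both $f_i$ are proportional to $\Pi1_J$. So $\mathcal C$ is a single ray and $P=\Pi$ has rank one. Its range is spanned by $\vf$, and (E) follows.
\end{proof}

These two propositions prove the first two sentences of Theorem~\ref{thm:mixing}.

\begin{proof}[Proof of Theorem~\ref{thm:mixing}(i)]
The distribution functions of $\lambda^{-n}m|_{X^n}$ converge to $x\mapsto c(1_{(0,x)})$, which is continuous by Lemma~\ref{lem:local}(a). So these measures converge weakly to a non-atomic measure $m_\infty$ of mass $c(1)>0$. It is carried by $Y$, and hence by $X^\infty$. It represents $c$ on Lipschitz functions.

If $f$ is H\"older with exponent $\gamma$ and $s\in(0,1]$, choose a Lipschitz function $f_s$ with $|f-f_s|_\infty\le C_fs^\gamma$ and $\var f_s\le C_f/s$. Since $m(X^n)\le C\lambda^n$,
\[
|\lambda^{-n}\Lp^nf-m_\infty(f)\vf|_1\le C_f(s^\gamma+\sigma^n/s).
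\]
Take $s=\sigma^{n/2}$. If $f>0$ on $X^\infty$, then $m_\infty(f)>0$, and the assertions follow.
\end{proof}

\section{Applications}\label{applications}

\subsection{Small Hole Limit}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take the space $\B$ of $T$ with $\beta<\lambda$. By Proposition~\ref{prop:gap}, there is $\beta'\in(\beta,\lambda)$ such that the spectrum of $\Lp$, apart from the simple eigenvalue $\lambda$, lies in $\{|z|<\beta'\}$.

We use the following form of the Keller-Liverani theorem \cite{KL}. Suppose operators $\Lp_j$ are contractions for $|\cdot|_1$, satisfy \eqref{eq:LY} uniformly, and converge to $\Lp$ in the norm of operators $\B\to L^1$. Then, for large $j$, $\Lp_j$ has a simple eigenvalue $\lambda_j\to\lambda$. Its projection $P_j$ converges to $P$ in that norm, and $\|\Lp_j^n(1-P_j)\|\le C(\beta')^n$ with $C$ independent of $j$.

By Lemma~\ref{lem:mass},
\[
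|(\Lp-\Lp_H)f|_1\le\int_H|f|\,dm\le CL\Big(\log\frac2{m(H)}\Big)^{-1}\|f\|.
\]
Together with Proposition~\ref{prop:LY}, this verifies the hypotheses along every sequence of holes with at most $L$ components and $m(H)\to0$. The conclusions therefore hold uniformly for $m(H)$ small. In particular $\int P_H1\,dm\ne0$. Since $\lambda_H^{-n}\Lp_H^n1\to P_H1$, positivity gives $\lambda_H>0$ and $P_H1\ge0$. Then (E) holds with $\vf_H=P_H1/|P_H1|_1$, and $\vf_H\to\vf$ in $L^1$.

For the converse, fix $Z\in\Z_n$. Choose $f$ constant on each half of $Z$ and zero elsewhere, with $|f|_\infty=1$ and $c_H(f)=0$. Then
\[
\tfrac12|Z|-m(Z\setminus X_H^n)\le|\Lp_H^nf|_1\le4C\sigma^n.
\]
Letting $m(H)\to0$ gives $|Z|\le8C\sigma^n$, so $\kappa\le\sigma$.
\end{proof}

\subsection{Smooth Multimodal Maps}

We use the following results of Rivera-Letelier \cite[Main Theorem and Corollary A]{RL} for the maps in Corollary~\ref{cor:smooth}. The number $\chi_{\inf}$ is the infimum of the Lyapunov exponents of hyperbolic repelling periodic orbits, so it is nonnegative. For every sufficiently short interval $J$,
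\[
\lim_{n\to\infty}\frac1n\log\max\{|W|:W\text{ a component of }T^{-n}J\}=-\chi_{\inf}.
\]
Finally, $\chi_{\inf}>0$ if and only if $T$ has an exponentially mixing absolutely continuous invariant probability measure.

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Let $X$ be $(0,1)$ with the critical points removed. Non-flatness gives (N1). Exactness gives mixing. It also excludes attracting cycles and intervals on which all iterates are injective, which gives (N2) and (N3). Covering $I$ by finitely many short intervals, we obtain $\kappa_H\le\kappa\le e^{-\chi_{\inf}}$.

An ergodic measure of zero entropy has $h_\eta-\chi_\eta\le-\chi_{\inf}$. An ergodic measure of positive entropy with $\eta(H)=0$ has no atoms, so it is carried by $X_H^\infty$. For such a measure $\log|T'|$ is integrable, since this function is bounded above and $\chi_\eta\ge0$. So $\eta\in\M_H$ by Lemma~\ref{lem:lift}. By ergodic decomposition, $\Pres_H\le\Pres_H^*\le\max\{\Pres_H,-\chi_{\inf}\}$.

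Theorems~\ref{thm:formula}--\ref{thm:mixing} now give all the assertions except that (E) implies $\chi_{\inf}>0$. If the closed map satisfies (E), then Proposition~\ref{prop:gap} and \eqref{eq:mult} show that $\vf\,dm$ is exponentially mixing for Lipschitz against bounded observables. So $\chi_{\inf}>0$.
\end{proof}

\subsection{Collet-Eckmann Maps with Singularities}

\begin{proof}[Proof of Corollary~\ref{cor:CE}]
Condition (N1) is part of the definition of the class. Condition (C2) of \cite{BDM} keeps critical orbits off the critical set, which gives (N2). The density of preimages in (C3) gives (N3), and the covering property gives mixing. It remains to show that $\kappa<1$.

By \cite[Theorem 1]{DHL}, the closed map has an induced map $F=T^R$ on an interval $\Lambda$ with the following properties. Its branches are defined on intervals that partition $\Lambda$ up to a null set, and each maps diffeomorphically onto $\Lambda$. It is uniformly expanding, its iterates have uniformly bounded distortion, and $m(R>n)\le Ce^{-\gamma n}$ for some $\gamma>0$.

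Let $R_k$ be the $k$th return time. Bounded distortion gives $\int e^{\gamma R_k/2}\,dm\le C^k$. So for small $b>0$ and $k=\lfloor bn\rfloor$, the measure $m(R_k>n/2)$ is exponentially small in $n$.

Let $J\subset\Lambda$ be an interval contained in an $n$-cylinder. For large $n$, it contains no branch domain of $F^k$ with $R_k\le n/2$. Otherwise $\Lambda$ would lie in a cylinder of order at least $n/2$, contrary to (N3). At most two branch domains meet $J$ without being contained in it, and these are exponentially short. Hence $|J|$ is exponentially small in $n$.

Finally, choose $n_1$ such that $T^{n_1}\Lambda$ covers $I$, and let $Z\in\Z_n$. Some branch of $T^{n_1}|_\Lambda$ maps an interval $J$ onto a subinterval of $Z$ of length at least $|Z|/\#\Z_{n_1}$. This $J$ lies in an $(n+n_1)$-cylinder. The branches of $T^{n_1}$ are H\"older continuous by (N1), so $|Z|$ is exponentially small as well.
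\end{proof}

\subsection{Examples with $\kappa=\ol$}\label{examples}

\emph{The threshold in Corollary~\ref{cor:smooth} is sharp.} The map $T(x)=4x(1-x)$ is conjugate to the tent map by $x=\sin^2(\pi s/2)$. The fixed point $0$ has exponent $\log4$ and all other periodic orbits have exponent $\log2$. So $\chi_{\inf}=\log2$.

In the coordinate $s$, take $H=[\frac18,\frac7{16}]\cup[\frac9{16},\frac78]$. For $n\ge2$, the set $X_H^n$ consists, up to finitely many points, of those $s$ within $2^{-n-2}$ of $\{0,\frac12,1\}$. The conjugacy has nonzero derivative at $\frac12$, so $m(X_H^n)\asymp2^{-n}$. The only invariant measure with $\eta(H)=0$ is the point mass at $0$. Thus
\[
\log\ol_H=-\chi_{\inf}=-\log2,\qquad\Pres_H^*=-\log4.
\]

\medskip\noindent
\emph{The escape rate need not exist.} Take open intervals $A_1,A_2$ with disjoint closures in $(0,\frac14)$, mapped affinely onto $(0,\frac12)$ with slopes $16$ and $36$. Let $v$ belong to the Cantor set of points that stay in $A_1\cup A_2$. Put $X=A_1\cup A_2\cup(\frac12,1)$, and $T(x)=v+(x-\frac12)^2$ on $(\frac12,1)$. The only critical end is non-recurrent, and $D_n:=|DT^n(v)|\ge16^n$. Filling the hole with affine branches onto $(0,1)$ thus gives a closed map satisfying the Collet-Eckmann condition.

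Let $Z_0=(0,\frac12)$, $Z_j=Z_j(v)$ for $j\ge1$, and $a=\frac1{16}+\frac1{36}<\frac16$. Then
\[
m(X^{n+1})=\tfrac12a^{n+1}+\int_{X^n\cap(v,v+1/4)}\frac{dy}{2\sqrt{y-v}}.
\]
Both endpoints of $Z_j$ are at distance comparable to $1/D_j$ from $v$. So $Z_n$ contributes an amount comparable to $D_n^{-1/2}$ to the integral. For $j<n$, we have $m(Z_j\cap X^n)=a^{n-j}|Z_j|$. Hence $Z_j\setminus Z_{j+1}$ contributes at most
\[
CD_j^{-1/2}a^{n-j}\le C(6a)^{n-j}D_n^{-1/2}.
\]
Therefore $m(X^{n+1})\asymp D_n^{-1/2}$. If the itinerary of $v$ alternates between $A_1$ and $A_2$ in blocks of rapidly increasing length, then
\[
\liminf_{n\to\infty}m(X^n)^{1/n}=\tfrac16,\qquad\limsup_{n\to\infty}m(X^n)^{1/n}=\tfrac14.
\]

\section{Equilibrium Principle}\label{equilibrium}

By (N3), $\Z_1$ is a finite generating partition on $X^\infty$. We write $S_n\psi=\sum_{j<n}\psi\circ T^j$.

\subsection{An Upper Bound for the Pressure}

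\begin{lemma}\label{lem:lift}
If $\eta$ is an ergodic invariant probability measure on $X^\infty$ with positive entropy, then $\limsup_nr_n>0$ almost everywhere.
\end{lemma}

\begin{proof}
Choose $N$ with $Nh_\eta>\log4$, and $\delta$ as in Lemma~\ref{lem:four}. For each $n_1$, that lemma shows that the set
\[
\{x\in X^\infty:r_n(x)\le\delta\text{ for all }n\ge n_1\}
\]
meets at most $4^k\#\Z_{n_1}$ cylinders of order $n_1+kN$. By the Shannon-McMillan-Breiman theorem, it has measure zero.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $\eta\in\M$, and let $\psi$ be a real multiple of the indicator of a cylinder. Then
\[
h_\eta-\chi_\eta+\eta(\psi)\le\limsup_{n\to\infty}\frac1n\log\int_{X^n}e^{S_n\psi}\,dm.
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $\eta(\limsup_nr_n>\delta)>0$. For small $\ve>0$, let $G_n$ be the set of $x\in X^\infty$ such that $r_n(x)>\delta$ and
\[
\eta(Z_n(x))\le e^{-(h_\eta-\ve)n},\quad|DT^n(x)|\le e^{(\chi_\eta+\ve)n},\quad S_n\psi(x)\ge n(\eta(\psi)-\ve).
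\]
By the theorems of Birkhoff and Shannon-McMillan-Breiman, a set of positive measure lies in infinitely many $G_n$. By the Borel-Cantelli lemma, $\eta(G_n)\ge n^{-2}$ for infinitely many $n$.

For these $n$, the set $G_n$ meets at least $n^{-2}e^{(h_\eta-\ve)n}$ cylinders $Z\in\Z_n$. By \eqref{eq:dist}, each of them satisfies
\[
|Z|^{1-\ve}\ge C^{-1}\delta^2e^{-(\chi_\eta+2\ve)n}.
\]
The oscillation of $S_n\psi$ on an $n$-cylinder is bounded independently of $n$. Sum over these cylinders, let $n\to\infty$, and then let $\ve\to0$.
\end{proof}

\subsection{Existence of an Equilibrium State}

Assume $\kappa<\ol=\lambda$ and use the notation of Section~\ref{peripheral}. Put $\mu=\vf\,dm$ and $\mu_n=\lambda^{-n}\mu|_{X^n}$. These are probability measures, and $T^j_*\mu_n=\mu_{n-j}$ for $j\le n$.

\begin{lemma}\label{lem:uniform}
There are $a,C>0$ such that, for all $n$, all intervals $J$ and all $Z\in\Z_k$,
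\[
\mu_n(J)\le C\Big(\log\frac2{|J|}\Big)^{-2},\qquad\mu_n(Z)\le C\rho^{ak}.
\]
\end{lemma}

\begin{proof}
If $g\in\B$ and $\lambda^{-j}|\Lp^jg|_1$ is bounded, then $Pg$ is a sum of eigenvectors. Hence $\|\Lp^jg\|\le C\lambda^j\|g\|$, with $C$ independent of $g$. This applies to $g=\Lp^k(1_J\vf)$, since $0\le g\le\lambda^k\vf$. For $n\ge k$, \eqref{eq:mult} and \eqref{eq:LY} now give
\[
\mu_n(J)=\lambda^{-n}|\Lp^{n-k}g|_1\le C\lambda^{-k}(\beta^k+\mu(J)).
\]
For $n<k$ the same bound follows from $\mu_n\le\lambda^{-k}\mu$.

If $\mu(J)>0$, choose $k$ with $\beta^{k+1}<\mu(J)\le\beta^k$. We obtain $\mu_n(J)\le C\mu(J)^a$, where $a=\log(\beta/\lambda)/\log\beta>0$. Now apply Lemma~\ref{lem:mass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Lemma~\ref{lem:upper} with $\psi=0$ gives $\max\{\Pres,\log\kappa\}\le\log\ol$. It remains to find a maximizing measure when $\kappa<\ol$.

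By Lemma~\ref{lem:local}(c) and \eqref{eq:P}, there is an interval $J$ with $\vf\ge b1_J$, such that $a_n:=m(J\cap X^n)\ge C^{-1}\lambda^n$ for infinitely many $n$. For these $n$, put
\[
m_n=a_n^{-1}m|_{J\cap X^n},\qquad\nu_n=\frac1n\sum_{j<n}T^j_*m_n.
\]
Since $m_n\le C\mu_n$, the measures $\nu_n$ satisfy the bounds of Lemma~\ref{lem:uniform}. So does any weak limit $\nu$ of a subsequence, along which we now work.

In particular, $\nu$ has no atoms. Since $\nu_n(X^k)\ge1-k/n$ and $\partial X^k$ is finite, $\nu$ is carried by $X^\infty$. It is invariant, because $T$ is continuous $\nu$-almost everywhere.

By (N1), $\big|\log|T'|\big|\le C+C|\log D|$, where $D$ is the distance to $\partial X$. Also $\nu_n(D<e^{-s})\le Cs^{-2}$. So $\log|T'|$ is uniformly integrable with respect to the $\nu_n$. It follows that $\log|T'|\in L^1(\nu)$ and $\int\log|T'|\,d\nu_n\to\chi_\nu$.

If $Z\in\Z_n$ and $W=Z\cap J$ is nonempty, Jensen's inequality gives
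\[
\frac1{|W|}\int_W\log|DT^n|\,dm\le\log\frac{|T^nW|}{|W|}\le-\log m_n(Z)-\log a_n.
\]
Multiplying by $m_n(Z)$ and summing over $Z$, we get
\[
\frac1nH_{m_n}(\Z_n)\ge\int\log|T'|\,d\nu_n+\frac1n\log a_n,
\]
where $H_{m_n}$ denotes the entropy of a partition. Cylinder boundaries have $\nu$-measure zero. So Misiurewicz's argument \cite[proof of Theorem 8.6]{Wa}, which uses only subadditivity and concavity of entropy, gives
\[
\limsup_n\frac1nH_{m_n}(\Z_n)\le\frac1kH_\nu(\Z_k)\qquad\text{for each }k.
\]
Therefore $h_\nu\ge\chi_\nu+\log\lambda$.

Finally, $\nu(Z)\le C\rho^{ak}$ for all $Z\in\Z_k$. By the Shannon-McMillan-Breiman theorem, almost every ergodic component of $\nu$ has entropy at least $a\log(1/\rho)>0$. By Lemma~\ref{lem:lift}, almost every component $\eta$ belongs to $\M$, and so satisfies $h_\eta-\chi_\eta\le\log\lambda$. The average of $h_\eta-\chi_\eta$ over the components is at least $\log\lambda$. Hence equality holds for almost all of them.
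\end{proof}

\subsection{Uniqueness and Decay of Correlations}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}(ii)]
By Proposition~\ref{prop:gap} and Theorem~\ref{thm:formula}, there is $\nu\in\M$ with $h_\nu-\chi_\nu=\log\lambda$. Let $\nu$ be any such measure, and fix a cylinder $Z$.

By \eqref{eq:mult}, the operators $\Lp_tf=\Lp(e^{t1_Z}f)$ on $\B$ depend analytically on $t$. For small $t$ they have a simple leading eigenvalue $\lambda(t)$, analytic in $t$, with $\lambda'(0)=\lambda\,c(1_Z\vf)$. For real $t$, we have $\int_{X^n}e^{tS_n1_Z}\,dm=|\Lp_t^n1|_1$. So Lemma~\ref{lem:upper} gives
\[
\log\lambda+t\,\nu(Z)\le\log|\lambda(t)|,
\]
with equality at $t=0$. Differentiating gives $\nu(Z)=c(1_Z\vf)$. Cylinders generate the Borel sets of $X^\infty$, so $\nu$ is unique. By Theorem~\ref{thm:formula} it has positive entropy, and hence no atoms.

The functional
\[
\psi\mapsto c(\psi\vf)=\lim_{n\to\infty}\lambda^{-n}\int_{X^n}\psi\vf\,dm
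\]
is positive and, for each $k$, depends only on $\psi|_{X^k}$. On $X^k$, a real $\psi\in BV$ lies between two functions that are constant on $k$-cylinders and whose $\nu$-integrals differ by at most $\var\psi\cdot\max_{Z\in\Z_k}\nu(Z)$. This tends to zero, so $\nu(\psi)=c(\psi\vf)$.

For $\psi_1,\psi_2\in BV$, the function $\psi_1\cdot\psi_2\circ T^n\cdot1_{X^n}$ is in $BV$. Using $c\circ\Lp=\lambda c$, Proposition~\ref{prop:gap} and \eqref{eq:mult}, we find
\[
\int\psi_1\cdot\psi_2\circ T^n\,d\nu=c\big(\psi_2\,\lambda^{-n}\Lp^n(\psi_1\vf)\big)=\nu(\psi_1)\nu(\psi_2)+O(\sigma_1^n\var\psi_1\var\psi_2)
\]
for some $\sigma_1<1$. H\"older observables are treated by Lipschitz approximation, as in the proof of part (i).
\end{proof}

\end{document}
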